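\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\TE}{{\rm TE}}
\newcommand{\TM}{{\rm TM}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Resonance interaction of two accelerated atoms near a dispersive and absorbing mirror: exact energy shift and universal late-time limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the resonance dipole--dipole interaction of two identical atoms in a Bell-type state that move with uniform acceleration $a$ parallel to a stratified, dispersive and absorbing mirror. We obtain the exact second-order energy shift for the scalar and the electromagnetic field, for any position of the atoms transverse to the acceleration and any orientation of their dipoles. The known results for a perfect reflector are a special case. Since a material mirror is not boost invariant, the shift depends on the proper time $\tau$. We prove that it converges, with an error $O((a\tau)^2e^{-a\tau})$, to a stationary value that depends on the mirror only through its electron density. This value is a superposition of image terms, which we give in closed form. For the scalar field, the Dirichlet result is recovered at infinite plasma frequency. For the electromagnetic field, the perfect-conductor result is not recovered. For atoms aligned perpendicular to the mirror, the reflected far-zone interaction between dipoles along the acceleration changes sign, and so does the reflected cross term that has been proposed as a signature of acceleration.
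\end{abstract}
\maketitle

\section{Introduction}

To an observer with constant proper acceleration $a$, the Minkowski vacuum is a thermal state at temperature $\hbar a/(2\pi k_Bc)$ \cite{Fulling,Unruh,Crispino}. This temperature is minute for any attainable acceleration. Other imprints of accelerated motion have therefore been sought in atomic transition rates, level shifts and dispersion forces \cite{Audretsch,Marino}.

The resonance interaction between two identical atoms that share one excitation is a good candidate, because it appears already at second order in the coupling. Rizzuto {\em et al.} \cite{Rizzuto} evaluated it for accelerated atoms in free space and showed that it comes from the source field alone. Zhou, Passante and Rizzuto \cite{ZPR} added a perfect mirror parallel to the acceleration. For two alignments of the atoms they obtained stationary shifts in closed form, including terms that couple orthogonal dipoles only when $a\neq0$. Later work has treated two mirrors \cite{Chatterjee} and the entanglement dynamics of accelerated atoms near a mirror \cite{Cheng,Ma,ZMZ}. In all these studies the boundary is a perfect reflector.

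This idealization matters more for accelerated atoms than for atoms at rest. The shift of Ref.~\cite{ZPR} is stationary because perfect boundary conditions are invariant under boosts along the surface. A mirror made of matter has a rest frame. The Lorentz factor of the atoms in that frame is $\cosh a\tau$, so they probe the material at exponentially growing frequencies.

In this paper we remove the assumption of perfect reflection. We first derive the shift at every proper time for a stratified mirror, Eqs.~(\ref{exactS}) and (\ref{exactEM}). These contain the results of Ref.~\cite{ZPR} and extend them to arbitrary transverse positions. We then prove that the shift has a late-time limit and evaluate it, Eqs.~(\ref{lateS}) and (\ref{lateEM}). The electromagnetic limit differs from the perfect-conductor result by terms of the same size as the mirror effect itself, however large the plasma frequency is.

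Some ingredients are known from other settings. Relativistic motion at constant velocity along a real surface has been studied in connection with fluctuation forces \cite{Dedkov,Pieplow}. The closest precedent is the work of Milton {\em et al.} \cite{Milton}. They found that the friction on a classical charge moving along a Drude conductor keeps a nonzero ultrarelativistic limit even for vanishing resistivity, and their limit involves the amplitude $r(\kappa)$ of our Eq.~(\ref{J2}). Reflection that is independent of polarization and fixed by the electron density is familiar from grazing-incidence X-ray optics \cite{Parratt}. The representation of a Fresnel coefficient by a line of images is due to Lindell and Alanen \cite{Lindell}. To our knowledge, the solution for accelerated atoms, the proof of convergence and the closed form of the limiting image tensor are new.

Section~\ref{sec2} introduces the model and treats the scalar field. Section~\ref{sec3} treats the electromagnetic field, and Section~\ref{sec4} summarizes the results. The estimates that justify the late-time limit are proved in two appendices. We use Heaviside--Lorentz units with $\hbar=c=1$.

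\section{Resonance Interaction near a Real Mirror: The Scalar Field Case}
\label{sec2}

Two identical two-level atoms $A$ and $B$, with transition frequency $\omega_0$, follow the trajectories
\begin{equation}
t=\frac1a\sinh a\tau,\qquad x=\frac1a\cosh a\tau,\qquad (y,z)=(y_A,z_A)\ \mbox{ or }\ (y_B,z_B),
\end{equation}
with $a>0$ and $z_A,z_B>0$. Their distance is $L>0$. The distance $R$ between one atom and the mirror image of the other, and the angle $\alpha$, are defined by
\begin{equation}
\Delta y=y_A-y_B=R\sin\alpha,\qquad Z=z_A+z_B=R\cos\alpha .
\end{equation}

The mirror is at rest and fills the region $z<0$. It is nonmagnetic, piecewise continuous in $z$, and homogeneous below some depth $d\geq0$. We write its permittivity at frequency $\omega=i\xi$ as $\varepsilon=1+\Pi(z,\xi)/\xi^2$, where $\Pi$ is holomorphic for $\re\xi>0$ by causality. We assume that, for some constants $\Lambda$ and $\omega_\pm$,
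\begin{equation}
|\Pi(z,\xi)-\omega_p^2(z)|\leq\frac{\Lambda\,\omega_p^2(z)}{|\xi|}\quad(\re\xi\geq\Lambda),\qquad 0<\omega_-\leq\omega_p(z)\leq\omega_+ .
\label{hyp}
\end{equation}
Here $\omega_p^2(z)$ is $e^2/m_e$ times the total electron density. Any finite sum of Drude and Lorentz terms satisfies this condition. The model therefore covers metals, dielectrics and multilayer coatings on a substrate.

The scalar field obeys $\varepsilon\,\partial_t^2\phi-\nabla^2\phi=0$, with $\varepsilon=1$ for $z>0$. The interaction Hamiltonian is $-\lambda g(\tau)[\sigma_2^A\phi(x_A)+\sigma_2^B\phi(x_B)]$, where $\sigma_2=\frac i2(|g\rangle\langle e|-|e\rangle\langle g|)$. The smooth function $g(\tau)$ switches the coupling on. It vanishes for $\tau\leq0$ and equals $1$ for $\tau\geq\tau_1$. The atoms are prepared in one of the states
\begin{equation}
|\psi_\pm\rangle=\frac1{\sqrt2}\big(|g_A,e_B\rangle\pm|e_A,g_B\rangle\big).
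\end{equation}

As in Ref.~\cite{ZPR}, the resonance energy $\delta E(\tau)$ is the two-atom part of the average of the second-order effective Hamiltonian of Dalibard, Dupont-Roc and Cohen-Tannoudji \cite{DDC}. Equivalently, $-\int\delta E\,d\tau$ is the two-atom part of the phase acquired by $|\psi_\pm\rangle$. With $s=\tau-\tau'$, the atomic correlation $\langle\sigma_2^A(\tau)\sigma_2^B(\tau')\rangle=\pm\frac14\cos\omega_0s$ is real. Only the field commutator therefore contributes to this phase, and for $\tau\geq\tau_1$
\begin{equation}
\delta E(\tau)=\mp\frac{\lambda^2}{8}\int d\tau'\,g(\tau')\,G\big(x_A(\tau),x_B(\tau')\big)\cos\omega_0s+(A\rightleftharpoons B),
\label{dE}
\end{equation}
where $G=i\Theta(t-t')\langle[\phi(x),\phi(x')]\rangle$. In a linear medium $G$ is the classical retarded Green function, whatever the state of the field \cite{Huttner}. The shift thus contains neither the Unruh temperature nor the temperature of the mirror.

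We expand $G$ in waves $e^{px^-+qx^++iky}$, where $x^\pm=t\pm x$, and set
\begin{equation}
\xi=p+q,\qquad \kappa=\sqrt{4pq+k^2},\qquad \re\kappa>0 .
\end{equation}
Let $\psi_\TE$ and $\psi_\TM$ be the solutions of
\begin{equation}
\psi_\TE''=(\kappa^2+\Pi)\psi_\TE,\qquad (\psi_\TM'/\varepsilon)'=(\kappa^2+\Pi)\psi_\TM/\varepsilon
\label{ode}
\end{equation}
that decay into the mirror and equal $1$ at $z=0$. With $Y_\TE=\psi_\TE'(0^-)$ and $Y_\TM=(\psi_\TM'/\varepsilon)(0^-)$, the two reflection amplitudes are $r_{\TE,\TM}=(\kappa-Y_{\TE,\TM})/(\kappa+Y_{\TE,\TM})$. A perfect mirror has $r_\TE=-1$ and $r_\TM=1$. The scalar field is reflected with amplitude $r_\TE$.

For any function $S(p,q,k)$ we define
\begin{equation}
\cK[S]=\int\frac{dp\,dq\,dk}{(2\pi i)^2\,2\pi}\,\frac{S}{\kappa}\,e^{p\Delta x^-+q\Delta x^++ik\Delta y-\kappa Z},
\label{K}
\end{equation}
where $\Delta x^\pm=x^\pm(\tau)-x^\pm(\tau')$. Here $k$ is real, and $p$ and $q$ run along vertical lines with $\re q>0$ and $\re p$ large. For $\re p=\re q$ this is the usual Weyl representation, and Appendix~\ref{appA} shows that the lines can be moved independently. The reflected part of $G$ is $\cK[r_\TE]$, while $\cK[1]$ is the free Green function at distance $R$:
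\begin{equation}
\cK[1]=\frac{\Theta(s)}{2\pi}\,\delta(w-R^2),\qquad w=\Delta x^-\Delta x^+=\frac4{a^2}\sinh^2\frac{as}2 .
\label{K1}
\end{equation}
Regarding $s>0$ as a function of $w$, we introduce
\begin{equation}
\Gamma=\cosh as=1+\frac{a^2w}2,\qquad \Sigma=\frac{\sinh as}a=\sqrt{w\Big(1+\frac{a^2w}4\Big)},\qquad \Phi(w)=\frac{e^{i\omega_0s}}{4\pi\Sigma}.
\label{Phi}
\end{equation}
Since $dw/ds=2\Sigma$, we have $\int ds\,e^{i\omega_0s}\cK[1]=\Phi(R^2)$. For $\tau>\tau_1+s(L^2)$ the direct signal no longer feels the switching, and Eq.~(\ref{dE}) gives the exact second-order shift
\begin{equation}
\delta E(\tau)=\mp\frac{\lambda^2}4\re\Big[\Phi(L^2)+\int d\tau'\,g(\tau')\,e^{i\omega_0s}\,\cK[r_\TE]\Big].
\label{exactS}
\end{equation}
For $r_\TE=-1$ and $\tau>\tau_1+s(R^2)$ the bracket is $\Phi(L^2)-\Phi(R^2)$, which is the scalar result of Ref.~\cite{ZPR}.

For a real mirror, $r_\TE$ depends on $\xi$ as well as on the boost invariant $\kappa$. At late times the relevant values of $\xi$ grow like $e^{a\tau}$ at fixed $\kappa$. Both equations (\ref{ode}) then approach $\psi''=(\kappa^2+\omega_p^2)\psi$, whose reflection amplitude we call $r(\kappa)$. Appendix~\ref{appA} shows that
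\begin{equation}
r(\kappa)=-\int_0^\infty d\ell\;W(\ell)\,e^{-\kappa\ell}
\label{W}
\end{equation}
with a real, square-integrable weight $W$. For a homogeneous mirror, a tabulated Laplace transform gives \cite{Lindell}
\begin{equation}
r(\kappa)=\frac{\kappa-\sqrt{\kappa^2+\omega_p^2}}{\kappa+\sqrt{\kappa^2+\omega_p^2}},\qquad W(\ell)=\frac{2J_2(\omega_p\ell)}{\ell},\qquad\int_0^\infty W\,d\ell=1 .
\label{J2}
\end{equation}
In Eq.~(\ref{K}) the factor $e^{-\kappa\ell}$ replaces $Z$ by $Z+\ell$, so $\cK[r]$ describes a line of images.

Replacing $r_\TE$ by $r$ in Eq.~(\ref{exactS}) needs justification, because the integral includes the early times at which the atoms were slow. Appendix~\ref{appB} bounds the total error and gives, as $\tau\to\infty$,
\begin{equation}
\delta E(\tau)=\mp\frac{\lambda^2}4\re\Big[\Phi(L^2)-\int_0^\infty d\ell\;W(\ell)\,\Phi\big(\Delta y^2+(Z+\ell)^2\big)\Big]+O\big((a\tau)^2e^{-a\tau}\big).
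\label{lateS}
\end{equation}
The integral converges absolutely, since its last factor is $O(\ell^{-2})$. The constant in the error term depends on the material, the geometry, $a$, $\omega_0$ and $g$. The limit is independent of $g$, and of the resonance frequencies and damping rates of the mirror.

For a homogeneous mirror we may rescale $\ell$ by $\omega_p$. Because $J_2(x)/x$ is absolutely integrable, dominated convergence shows that the integral tends to $\Phi(R^2)$ as $\omega_p\to\infty$. A sufficiently dense mirror therefore reproduces the scalar result of Ref.~\cite{ZPR}.

\section{Resonance Interaction near a Real Mirror: The Electromagnetic Field Case}
\label{sec3}

The interaction is now $-g(\tau)[\boldsymbol\mu^A\cdot{\bf E}(x_A)+\boldsymbol\mu^B\cdot{\bf E}(x_B)]$, where ${\bf E}$ is the electric field in the comoving frame. We denote the transition dipoles, taken to be real, by $\mu^A_i$ and $\mu^B_j$. Their correlation in $|\psi_\pm\rangle$ is $\pm\mu_i^A\mu_j^B\cos\omega_0s$. The argument that led to Eq.~(\ref{dE}) gives
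\begin{equation}
\delta E(\tau)=\mp\mu_i^A\mu_j^B\re\cG_{ij}(\tau),\qquad
\cG_{ij}=\frac12\int d\tau'\,g(\tau')\,e^{i\omega_0s}\big[G^{AB}_{ij}+G^{BA}_{ji}\big],
\label{dEem}
\end{equation}
where $G^{AB}_{ij}=i\Theta(s)\langle[E_i(x_A(\tau)),E_j(x_B(\tau'))]\rangle$. Repeated indices are summed in the energy shift only.

We begin with the perfect conductor. Let $e_0,e_x,e_y,e_z$ be the comoving tetrad at time $\tau$, and let primes refer to $\tau'$. With signature $(-+++)$, the comoving field is $E_i=(e_i\cdot\partial)(e_0\cdot A)-(e_0\cdot\partial)(e_i\cdot A)$. In Feynman gauge, the free response is therefore obtained by applying to the scalar Green function the operator
\begin{align}
F_{ij}={}&-(e_0\cdot e_0')(e_i\cdot\partial)(e_j'\cdot\partial)+(e_0\cdot e_j')(e_i\cdot\partial)(e_0'\cdot\partial)\nonumber\\
&+(e_i\cdot e_0')(e_0\cdot\partial)(e_j'\cdot\partial)-(e_i\cdot e_j')(e_0\cdot\partial)(e_0'\cdot\partial).
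\end{align}
We set $P=pe^{-a\tau}$, $Q=qe^{a\tau}$, $P'=pe^{-a\tau'}$ and $Q'=qe^{a\tau'}$. Then $e_0\cdot\partial=P+Q$ and $e_x\cdot\partial=Q-P$. Also $-e_0\cdot e_0'=e_x\cdot e_x'=\Gamma$ and $e_0\cdot e_x'=-e_x\cdot e_0'=\sinh as$. For $l,n\in\{y,z\}$ this gives
\begin{equation}
F_{xx}=-4pq,\quad F_{xn}=(Q'-P')\partial_n,\quad F_{lx}=(Q-P)\partial_l,\quad F_{ln}=\Gamma\partial_l\partial_n-\delta_{ln}(P+Q)(P'+Q').
\label{F}
\end{equation}
Inside $\cK$ we have $\partial_y=ik$ and $\partial_z=-\kappa$. By the method of images, the reflected response of a perfect conductor is $\cK[\varsigma_jF_{ij}]$, where $\varsigma=(-1,-1,1)$.

For a stratified mirror, the reflected Green tensor of the vector potential has the form $r_\TE D_\TE+r_\TM D_\TM$, with dyads that do not depend on the material \cite{Tomas}. The TE dyad is $D_\TE=(\hat{\bf z}\times{\bf k}_\parallel)(\hat{\bf z}\times{\bf k}_\parallel)/k_\parallel^2$, and $k_\parallel^2=\kappa^2-\xi^2$. We rewrite the tensor as
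\begin{equation}
r_\TM(D_\TM-D_\TE)+(r_\TE+r_\TM)D_\TE .
\end{equation}
The first term is $r_\TM$ times the perfect-conductor tensor. For the second we need the comoving field of a TE wave ${\bf A}=\hat{\bf z}\times\nabla f$. Boosting its laboratory fields gives
\begin{equation}
{\bf E}=\Big(\partial_t\partial_y,\ -\partial_x(e_0\cdot\partial)-\sinh(a\tau)\,\partial_y^2,\ -\sinh(a\tau)\,\partial_y\partial_z\Big)f .
\end{equation}
For $f=e^{px^-+qx^++iky-\kappa z}$ this equals $\xi\,{\bf T}f$, where
\begin{equation}
{\bf T}=\Big(ik,\ \Big(1-\frac{2q}\xi\Big)(P+Q)+\frac{k^2\chi}{2P},\ \frac{i\kappa k\chi}{2P}\Big),\qquad \chi=\big(1-e^{-2a\tau}\big)\Big(1-\frac q\xi\Big).
\label{T}
\end{equation}
At the source point $p$, $q$ and $k$ change sign and $\partial_z$ does not, which produces $-\varsigma_j\xi T_j'$. The reflected part of $G^{AB}_{ij}$ is therefore
\begin{equation}
G^{AB(b)}_{ij}=\cK[S_{ij}],\qquad S_{ij}=\varsigma_j\big[r_\TM F_{ij}-M\,T_iT_j'\big],\qquad M=\frac{\xi^2(r_\TE+r_\TM)}{\kappa^2-\xi^2}.
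\label{exactEM}
\end{equation}
The response $G^{BA}$ follows by reversing $\Delta y$. Equations (\ref{dEem}) and (\ref{exactEM}) give the exact second-order shift at every proper time.

To recover the perfect conductor we set $r_\TM=1$ and $M=0$. Let $\cK[1]=h(w-R^2)$, and define $b=(1-e^{-as})/a$ and $b'=(e^{as}-1)/a$, so that
\begin{equation}
bb'=w,\qquad b'-b=aw,\qquad \frac1b-\frac1{b'}=a .
\label{bb}
\end{equation}
On a function of $w-R^2$, the factors $P$ and $Q'$ act as $b\,\partial_w$, and $P'$ and $Q$ act as $b'\partial_w$. The identity $x\delta''(x)=-2\delta'(x)$ gives
\begin{equation}
pq\,h=\tfrac12(w+R^2)h'',\qquad \partial_l\partial_nh=\big[4R_lR_n+\delta_{ln}(w-R^2)\big]h'',
\end{equation}
where $(R_y,R_z)=(\Delta y,Z)$. Hence $\cK[\varsigma_jF_{ij}]=c_{ij}(w)h''$, with
\begin{align}
&c_{xx}=2(w+R^2),&&c_{yy},\,c_{zz}=\pm2w+2R^2\Gamma\cos2\alpha,&&c_{yz}=-c_{zy}=2R^2\Gamma\sin2\alpha,\nonumber\\
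&c_{xz}=c_{zx}=2awR\cos\alpha,&&c_{xy}=-c_{yx}=-2awR\sin\alpha .&&
\end{align}
Integrating over $s$, we find the reflected part of $\cG_{ij}$ for a perfect conductor:
\begin{equation}
\cC_{ij}(\Delta y,Z)=\partial_w^2\big[c_{ij}(w)\Phi(w)\big]_{w=R^2}.
\label{C}
\end{equation}
The direct part is $\cG^{(0)}_{ij}=\varsigma_j\,\cC_{ij}(\Delta y,z_A-z_B)$, for any mirror. All these expressions are elementary, since
\begin{equation}
\Phi'=\Big(i\omega_0-\frac\Gamma\Sigma\Big)\frac{\Phi}{2\Sigma},\qquad
\Phi''=\Big(\frac{3\Gamma^2}{\Sigma^2}-\frac{3i\omega_0\Gamma}\Sigma-\omega_0^2-a^2\Big)\frac\Phi{4\Sigma^2}.
\label{dPhi}
\end{equation}
For $\alpha=0$ one finds $4\pi\cC_{ij}=-e^{i\omega_0s}(h^{\perp(b)}_{ij}+if^{\perp(b)}_{ij})$, with the functions listed in the appendix of Ref.~\cite{ZPR}.

We now turn to a real mirror at late times. For large $\xi$ both amplitudes tend to $r(\kappa)$, so that $M\to-2r$. At the same time $q/\xi\to0$ and $\chi\to1$. We introduce the harmonic operators $H_n$ and $\tilde H_n$, with real coefficients, by $H_n+i\tilde H_n=(\partial_z+i\partial_y)^n$. Using $4PQ=\partial_y^2+\partial_z^2$, we obtain the limits
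\begin{equation}
{\bf T}^\infty=\Big(\tilde H_1,\ P+\frac{H_2}{4P},\ -\frac{\tilde H_2}{4P}\Big),\qquad
S_{ij}^\infty=-r(\kappa)\,U_{ij},\qquad U_{ij}=-\varsigma_j\big(F_{ij}+2T_i^\infty T_j^{\infty\prime}\big).
\label{Sinf}
\end{equation}
With $P'/P=e^{as}$, multiplying out gives
\begin{align}
&U_{xx}=-H_2,\qquad U_{yy},\,U_{zz}=PP'\pm\frac\Gamma2H_2+\frac{H_4}{16PP'},\qquad
U_{yz},\,U_{zy}=-\frac{\sinh as}2\tilde H_2\pm\frac{\tilde H_4}{16PP'},\nonumber\\
&U_{xy}=P'\tilde H_1+\frac{\tilde H_3}{4P'},\qquad U_{yx}=P\tilde H_1+\frac{\tilde H_3}{4P},\qquad
U_{xz}=P'H_1-\frac{H_3}{4P'},\qquad U_{zx}=-PH_1+\frac{H_3}{4P}.
\label{U}
\end{align}

The inverse powers of $P$ and $P'$ are retarded integrals over $x^-$, and they might be expected to produce a tail inside the light cone. They do not. On a function of $w-R^2$, the factors $1/P$ and $1/P'$ act as $b^{-1}\partial_w^{-1}$ and $b'^{-1}\partial_w^{-1}$, whereas
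\begin{equation}
(H_n+i\tilde H_n)\,h=(-2R)^ne^{in\alpha}h^{(n)} .
\end{equation}
Every term of Eq.~(\ref{U}) thus contains exactly two net derivatives, and $\cK[U_{ij}]$ is a multiple of $h''$. For example,
\begin{equation}
\cK[U_{xz}]=\Big(-2Rb'\cos\alpha+\frac{2R^3}{b'}\cos3\alpha\Big)h'',\qquad
\cK[U_{zx}]=\Big(2Rb\cos\alpha-\frac{2R^3}{b}\cos3\alpha\Big)h'' .
\end{equation}
The average in Eq.~(\ref{dEem}) combines the $ij$ entry at $\alpha$ with the $ji$ entry at $-\alpha$. By Eq.~(\ref{bb}) this average is $u_{ij}(w)h''$, where
\begin{align}
u_{xx}&=-4R^2\cos2\alpha,&
u_{yy},\,u_{zz}&=w\pm2R^2\Gamma\cos2\alpha+\frac{R^4}{w}\cos4\alpha,\nonumber\\
u_{xz}&=u_{zx}=-aR\,(w\cos\alpha+R^2\cos3\alpha),&
u_{yz}&=-u_{zy}=\frac{R^4}w\sin4\alpha,\nonumber\\
u_{xy}&=-u_{yx}=-aR\,(w\sin\alpha-R^2\sin3\alpha).&&
\label{u}
\end{align}
The counterpart of Eq.~(\ref{C}) is the image tensor
\begin{equation}
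\cU_{ij}(\Delta y,Z)=\partial_w^2\big[u_{ij}(w)\Phi(w)\big]_{w=R^2}.
\label{cU}
\end{equation}
At large $R$, the $u_{ij}$ and their $s$ derivatives are $O(R^4)$, while $\Phi$ and each derivative $\partial_w=(2\Sigma)^{-1}\partial_s$ supply a factor $O(R^{-2})$. Hence $\cU_{ij}=O(R^{-2})$.

Combining Eqs.~(\ref{W}), (\ref{Sinf}) and (\ref{cU}) with the estimate of Appendix~\ref{appB}, we arrive at our main result. For every mirror that satisfies Eq.~(\ref{hyp}), as $\tau\to\infty$,
\begin{equation}
\delta E(\tau)=\mp\mu^A_i\mu^B_j\re\Big[\cG^{(0)}_{ij}+\int_0^\infty d\ell\;W(\ell)\,\cU_{ij}(\Delta y,Z+\ell)\Big]+O\big((a\tau)^2e^{-a\tau}\big).
\label{lateEM}
\end{equation}
The mirror enters only through $W$, that is, through its electron density profile. For a homogeneous mirror with $\omega_p\to\infty$, the integral tends to $\cU_{ij}(\Delta y,Z)$ by the same argument as in the scalar case. A perfect conductor gives $\cC_{ij}$ instead.

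No choice of coating removes this difference. We have $S^\infty_{xx}=r(\kappa)(\kappa^2+k^2)$, whereas $\varsigma_xF_{xx}=\kappa^2-k^2$. Both are boost invariant, so each is determined by its energy shift as a function of $\omega_0$ and $\Delta y$. Equality of the two shifts for all $\omega_0$ and $\Delta y$ would require $r=(\kappa^2-k^2)/(\kappa^2+k^2)$. This is impossible, because $r$ depends on $\kappa$ alone.

The physical reason is that photons exchanged by fast atoms strike the mirror at grazing incidence in its rest frame. Beyond the Brewster angle $r_\TM$ approaches $-1$, whereas for a perfect conductor it stays at $+1$. This also suggests when the change begins. For a lossless plasma with $\omega_p\gg\kappa$, the amplitude $r_\TM$ vanishes at $\xi^2\simeq\omega_p\kappa$. Taking $\xi\sim\kappa\cosh a\tau$ and $\kappa\sim\max(\omega_0,1/R)$ gives $\cosh^2a\tau\sim\omega_p/\kappa$, a scale that also appears in Ref.~\cite{Milton}. For an optical transition near a metal this is a Lorentz factor of only a few. This is an order-of-magnitude estimate, and Eq.~(\ref{lateEM}) does not rely on it.

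We now compare $\cU_{ij}$ with $\cC_{ij}$ for the two alignments of Ref.~\cite{ZPR}. The comparison describes the best possible homogeneous mirror, $\omega_p\to\infty$. Below, $\Phi$ and its derivatives are evaluated at $w=R^2$.

\subsection{Atoms Aligned Perpendicularly to the Mirror}

For $y_A=y_B$, $z_A=z$ and $z_B=z+L$ we have $\alpha=0$ and $R=L+2z$. The nonvanishing components are
\begin{align}
\cU_{xx}&=-\cC_{xx}+4\Phi',&\cU_{yy}&=\cC_{yy}-4\Phi'+2\Phi/R^2,\nonumber\\
\cU_{xz}&=\cU_{zx}=-\cC_{xz}+2aR\Phi',&\cU_{zz}&=-\cC_{zz}-4\Phi'+2\Phi/R^2 .
\label{perp}
\end{align}
In the far zone, $\omega_0\gg\max(a,1/R)$, the terms proportional to $\omega_0^2$ dominate. They occur only in $\Phi''$. The $xx$, $xz$ and $zz$ components therefore have the opposite sign to the perfect-conductor result, and the $yy$ component is unchanged.

In particular, take one dipole along $x$ and the other along $z$, the arrangement proposed in Ref.~\cite{ZPR} as a signature of acceleration. The reflected part of the shift is
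\begin{equation}
\delta E^{(b)}\simeq\mp\frac{\mu^A\mu^B\,a\,\omega_0^2}{8\pi(1+a^2R^2/4)^{3/2}}\cos\Big(\frac{2\omega_0}a\sinh^{-1}\frac{aR}2\Big).
\end{equation}
The signature survives and keeps its factor $a$, but the contribution of the mirror is reversed.

In the near zone, $\omega_0R\ll1$ and $aR\ll1$, Eqs.~(\ref{dPhi}) and (\ref{perp}) give
\begin{equation}
(\cU_{xx},\cU_{yy},\cU_{zz})\simeq\frac{(-3,\,5,\,2)}{4\pi R^3},\qquad
(\cC_{xx},\cC_{yy},\cC_{zz})\simeq\frac{(1,\,1,\,2)}{4\pi R^3}.
\end{equation}
The discrepancy persists as $a\to0$, because at late times the atoms are ultrarelativistic however small $a$ is.

\subsection{Atoms Aligned Parallel to the Mirror}

For $z_A=z_B=z$ and $y_B-y_A=D$ we have $R^2=D^2+4z^2$, $\sin\alpha=-D/R$ and $\cos\alpha=2z/R$. The components that involve a dipole along the acceleration are
\begin{align}
\cU_{xx}&=4(D^2-4z^2)\Phi'',&\cC_{xx}&=4(R^2\Phi''+\Phi'),\nonumber\\
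\cU_{xy}&=2aD\big[(D^2-4z^2)\Phi''+\Phi'\big],&\cC_{xy}&=2aD(R^2\Phi''+2\Phi'),\nonumber\\
\cU_{xz}&=4az\big[(D^2-4z^2)\Phi''-\Phi'\big],&\cC_{xz}&=4az(R^2\Phi''+2\Phi').
\end{align}
The others follow in the same way from Eqs.~(\ref{u}) and (\ref{cU}). In the far zone, each of these three perfect-conductor terms is multiplied by $(D^2-4z^2)/(D^2+4z^2)$, so it is reversed for $D<2z$. At $D=2z$, the component $\cU_{xx}$ vanishes for all $a$ and $\omega_0$. Two dipoles along the acceleration then interact exactly as they would in free space, which has no analogue for a perfect conductor.

\section{Summary}
\label{sec4}

We have extended the resonance interaction of two uniformly accelerated atoms from a perfect reflector to a stratified, dispersive and absorbing mirror, for arbitrary transverse positions and dipole orientations. The shift depends on proper time and converges exponentially to a value fixed by the electron density of the mirror. At high density this value agrees with the Dirichlet result for the scalar field. For the electromagnetic field it is given by the new image tensor (\ref{cU}), and no mirror of this class reproduces the perfect-conductor interaction at late times. The cross terms that signal acceleration remain, with different magnitudes and signs.

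The results hold at second order in the coupling, so the elapsed proper time must be short compared with the lifetime of the correlated state. They also assume prescribed trajectories and a local, nonmagnetic permittivity. We have not optimized the constant or the power of $a\tau$ in the error term.

\appendix
\section{Properties of the Reflection Amplitudes}
\label{appA}

In both appendices we set $a=1$.

{\em A general bound.} Let $\beta(z)$ and $V(z)$ be functions on $z<0$ with $|\beta|,|V|\leq K$. Suppose that $\re(\beta/\nu)\geq\eta$ and $\re(V/\nu)\geq\eta$ for some $\eta>0$ and some complex number $\nu$ of unit modulus. By the Lax--Milgram lemma, the problem $(\beta\psi')'=V\psi$, $\psi(0)=1$ has a unique solution in $H^1(-\infty,0)$. It satisfies $\|\psi\|_{H^1}\leq2K/\eta$ and depends holomorphically on $(\beta,V)$. Since $\|\psi\|_{H^1}\geq|\psi(0)|$,
\begin{equation}
Y=(\beta\psi')(0^-)=\int_{-\infty}^0\big(\beta|\psi'|^2+V|\psi|^2\big)dz,\qquad \re(Y/\nu)\geq\eta .
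\label{LM}
\end{equation}

{\em Application to the mirror.} For $0\leq v\leq1$ let $\Pi_v=\omega_p^2+v(\Pi-\omega_p^2)$ and $\varepsilon_v=1+v\Pi/\xi^2$. The TE problem has $(\beta,V)=(1,\kappa^2+\Pi_v)$, and in the TM problem both entries are divided by $\varepsilon_v$. The value $v=1$ describes the actual mirror. At $v=0$ both problems reduce to the one that defines $r(\kappa)$.

Let $\xi_0=\max(1,2\Lambda,12\omega_+)$, and take $\re p\geq\xi_0$, $\re q>0$ and $k$ real. A direct calculation and Eq.~(\ref{hyp}) give
\begin{equation}
\re(\kappa^2\bar\xi)=4|p|^2\re q+4|q|^2\re p+k^2\re\xi,\qquad \re(\Pi_v\bar\xi)\geq\tfrac12\omega_p^2\re\xi .
\label{pos}
\end{equation}
For the TM problem we use $|1/\varepsilon_v-1|\leq2\omega_p^2/|\xi|^2$. This gives $\re(\beta\bar\xi)\geq\frac12\re\xi$. It also shows that division by $\varepsilon_v$ changes $\re(V\bar\xi)$ by at most
\begin{equation}
\frac{2\omega_p^2}{|\xi|}\Big(4|pq|+k^2+\frac32\omega_p^2\Big)\leq3\xi_0|q|^2+\xi_0k^2+\frac14\xi_0\omega_p^2 .
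\end{equation}
Here we used $|p|\leq|\xi|+|q|$ and $8\omega_p^2|q|\leq2\xi_0|q|^2+8\omega_p^4/\xi_0$. Comparing with Eq.~(\ref{pos}), we see that the general bound applies to both problems, with
\begin{equation}
\nu=\frac\xi{|\xi|},\qquad \eta=\frac14\min(1,\omega_-^2)\,\frac{\re\xi}{|\xi|}.
\label{eta}
\end{equation}
Both $\kappa^2/\xi$ and $1/\xi$ have positive real part, hence so does $\kappa/\xi$. It follows that $|\kappa+Y_{\TE,\TM}|\geq\eta$.

{\em The function $M$.} Equations (\ref{ode}) imply
\begin{equation}
\Big(\frac{\psi_\TE'\psi_\TM'}\varepsilon-\kappa^2\psi_\TE\psi_\TM\Big)'=\Big(1-\frac{\kappa^2}{\xi^2}\Big)\frac\Pi\varepsilon\,(\psi_\TE\psi_\TM)' .
\end{equation}
Also $r_\TE+r_\TM=2(\kappa^2-Y_\TE Y_\TM)/[(\kappa+Y_\TE)(\kappa+Y_\TM)]$. Integrating over $z$, we obtain
\begin{equation}
M=\frac{2}{(\kappa+Y_\TE)(\kappa+Y_\TM)}\int_{-\infty}^0\frac\Pi\varepsilon\,(\psi_\TE\psi_\TM)'\,dz ,
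\label{M}
\end{equation}
so $M$ has no pole at $\kappa^2=\xi^2$. We use this formula, with $\Pi_v$ and $\varepsilon_v$, to define $M$ for all $v$. At $v=0$ the integral equals $Y^2-\kappa^2$, because $(\psi'^2-\kappa^2\psi^2)'=\omega_p^2(\psi^2)'$. Thus $M=-2r$ at $v=0$.

The functions $r_\TE$, $r_\TM$ and $M$ are therefore holomorphic for $\re p>\xi_0$, $\re q>0$, and polynomially bounded on vertical lines. This allows the contours in Eq.~(\ref{K}) to be moved within that region.

{\em The weight $W$.} For $v=0$ and any $\kappa$ with $\re\kappa>0$, the general bound applies with $\nu=\kappa/|\kappa|$, on every half-line below a given depth. The local amplitude $r(z)=(\kappa\psi-\psi')/(\kappa\psi+\psi')$ therefore satisfies $|r(z)|\leq1$. It obeys the Riccati equation
\begin{equation}
r'=-2\kappa r-\frac{\omega_p^2(1+r)^2}{2\kappa}.
\end{equation}
At $z=-d$, Eq.~(\ref{J2}) gives $|r|\leq\omega_+^2/|\kappa|^2$. Integrating up to the surface yields $|r(\kappa)|\leq\omega_+^2/|\kappa|^2+2\omega_+^2d/|\kappa|$. Together with $|r|\leq1$, this places $r$ in the Hardy space $H^2$ of the right half-plane, and Eq.~(\ref{W}) follows from the Paley--Wiener theorem. The weight is real because $r$ is real for real $\kappa$.

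\section{Proof of the Late-Time Limit}
\label{appB}

Let $S$ and $S^\infty$ denote either $r_\TE$ and $r$, or $S_{ij}$ and $S_{ij}^\infty$. We show that
\begin{equation}
\int d\tau'\,g(\tau')\,e^{i\omega_0s}\cK[S]-\int d\tau'\,e^{i\omega_0s}\cK[S^\infty]=O(\tau^2e^{-\tau}),
\label{claim}
\end{equation}
which proves Eqs.~(\ref{lateS}) and (\ref{lateEM}).

{\em Decomposition.} Choose a smooth function $\varphi$ supported in $(-1,1)$ with $\sum_n\varphi(\tau'-n)=1$, and insert this sum into the integrals. Because of $g$ and of retardation, only $0\leq n\leq\tau+1$ contributes to the first integral. In the $n$th piece we write
\begin{equation}
\tau'=n+\vartheta,\qquad m=\tau-n\geq-1,\qquad p=e^n\tilde p,\qquad q=e^{-n}\tilde q,
\end{equation}
and we choose the contours $\re\tilde p=\xi_0$ and $\re\tilde q=\xi_0e^{-m}$. Then $dp\,dq=d\tilde p\,d\tilde q$, $\kappa^2=4\tilde p\tilde q+k^2$, and
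\begin{equation}
p\Delta x^-+q\Delta x^+=\big(\tilde qe^m-\tilde pe^{-m}\big)+\big(\tilde pe^{-\vartheta}-\tilde qe^{\vartheta}\big).
\label{phase}
\end{equation}
Both brackets have real parts that are bounded uniformly in $n$ and $m$.

Let $B=1+|\tilde p|+|\tilde q|+|k|$ and $\rho^2=|\tilde q|+k^2$. We write $f_1\lesssim f_2$ if $f_1\leq CB^Nf_2$, with $C$ and $N$ independent of $n$ and $m$. We have $\xi_0e^n\leq\re\xi\leq|\xi|\leq e^nB$, so Eq.~(\ref{eta}) gives $1/\eta\lesssim1$. Moreover,
\begin{equation}
|\kappa|^2\geq4|\tilde p|\re\Big(\tilde q+\frac{k^2}{4\tilde p}\Big)\geq\frac{\xi_0k^2}{|\tilde p|},\qquad 4|\tilde p\tilde q|\leq|\kappa|^2+k^2 .
\end{equation}
Hence $\rho\lesssim|\kappa|\lesssim\rho\lesssim1$. Also $e^m\rho^2\geq1$.

{\em Size of the integrand.} We say that $f$ is of order $\gamma$ if $|\partial_{\tilde q}^{\,i}f|\lesssim\gamma\rho^{-2i}$ for $i=0,1,2$. Orders multiply. Since $\partial_{\tilde q}\kappa=2\tilde p/\kappa$, the functions $k$ and $\kappa$ are of order $\rho$, $\tilde q$ is of order $\rho^2$, and $e^{-\kappa Z}/\kappa$ is of order $|e^{-\kappa Z}|/\rho$.

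The quantities
\begin{equation}
\Pi-\omega_p^2,\qquad \Pi/\xi^2,\qquad q/\xi,\qquad e^{-2\tau},\qquad e^{-2\tau'}
\label{small}
\end{equation}
are of order $e^{-n}$, uniformly in $z$. For the first two this follows from Eq.~(\ref{hyp}) and Cauchy's estimate on discs of radius $\Lambda$ in $\xi$. Multiplying all five by $v$ in Eqs.~(\ref{ode}), (\ref{T}) and (\ref{M}) defines an interpolation $S_v$ with $S_1=S$ and $S_0=S^\infty$.

The solutions $\psi_{\TE,\TM}$ and the quantities $Y_{\TE,\TM}$ are holomorphic in $(\beta,V)$ and of size $\lesssim1$ on balls of radius $\eta/2$. By Cauchy's estimate, their derivatives with respect to $(\beta,V)$ are also $\lesssim1$. The denominators $\kappa+Y$ are at least $\eta$ in modulus. Therefore $r_\TE$, $r_\TM$ and $M$ are of order $1$, and their $v$ derivatives are of order $e^{-n}$.

For the remaining factors we have $P=e^{-m}\tilde p$, $Q=e^m\tilde q$, $P'=e^{-\vartheta}\tilde p$, $Q'=e^\vartheta\tilde q$ and $\Gamma=\cosh(m-\vartheta)$. In Eqs.~(\ref{F}) and (\ref{T}), every factor $e^m$ is accompanied by $\tilde q$ or by two of the factors $k,\kappa$. So $F_{ij}$ and ${\bf T}$ are of order $e^m\rho^2$, and ${\bf T}'$ is of order $1$. A derivative of ${\bf T}$ or ${\bf T}'$ with respect to $v$ supplies an extra $e^{-n}$. Integrating $\partial_vS_v$ over $v$, we conclude that
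\begin{equation}
S-S^\infty=\sum_le^{l\vartheta}\,S^{(l)}(\tilde p,\tilde q,k),\qquad S^{(l)}\ \mbox{of order}\ e^{m-n}\rho^2,
\label{order}
\end{equation}
where the sum is over a fixed finite set of integers.

{\em The source integral.} Integration over $\vartheta$ produces the factors
\begin{equation}
I_l=\int d\vartheta\,\varphi(\vartheta)\,g(n+\vartheta)\,e^{i\omega_0(m-\vartheta)+l\vartheta}\exp\big(\tilde pe^{-\vartheta}-\tilde qe^\vartheta\big),\qquad\partial_{\tilde q}I_l=-I_{l+1}.
\end{equation}
For every $N$, and uniformly in $n$ and $m$,
\begin{equation}
|I_l\,e^{-\kappa Z}|\leq C_NB^{-N}.
\label{decay}
\end{equation}
To see this, let $p_2$ and $q_2$ be the imaginary parts of $\tilde p$ and $\tilde q$. There are two cases.
\begin{itemize}
\item If $p_2q_2\geq0$, or if $|p_2/q_2|$ lies outside $[e^{-3},e^3]$, then $|p_2e^{-\vartheta}+q_2e^\vartheta|$ is at least a constant times $|p_2|+|q_2|$ on $[-1,1]$. The phase has no stationary point, and repeated integration by parts in $\vartheta$ gives rapid decay in $|p_2|+|q_2|$.
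\item Otherwise $\re\kappa^2\geq4|p_2q_2|$, which is at least a constant times $(|p_2|+|q_2|)^2$. Since $\re\kappa\geq(\re\kappa^2)^{1/2}$, the factor $e^{-\kappa Z}$ gives the decay.
\end{itemize}
Finally, either $k^2\leq8|\tilde p\tilde q|$ or $\re\kappa\geq|k|/\sqrt2$, which gives the decay in $k$. This proves Eq.~(\ref{decay}). In particular, each piece is an absolutely convergent integral over $\tilde p$, $\tilde q$ and $k$.

{\em Summation.} We integrate by parts twice in $\tilde q$, using the factor $\exp(\tilde qe^m)$ from Eq.~(\ref{phase}). This gains $e^{-2m}$. By Eqs.~(\ref{order}) and (\ref{decay}), the $n$th piece of $\int d\tau'g\,e^{i\omega_0s}\cK[S-S^\infty]$ is bounded by
\begin{equation}
Ce^{-m-n}\int\frac{dp_2\,dq_2\,dk}{B^3\rho^3}\leq Ce^{-\tau}\int\frac{dq_2}{(1+|q_2|)^2\,|\tilde q|}\leq C(2+m)\,e^{-\tau}.
\end{equation}
Here $C$ may change from one step to the next, and we used $\int dk\,\rho^{-3}=2/|\tilde q|$ and $|\tilde q|\geq\max(e^{-m},|q_2|)$. There are at most $\tau+2$ pieces, so their sum is $O(\tau^2e^{-\tau})$.

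It remains to remove $g$ from the integral of $\cK[S^\infty]$. In the scaled variables $S^\infty$ does not depend on $n$, and it is of order $e^m\rho^2$. The same argument, with $1-g$ in place of $g$, bounds each piece by $C(2+m)e^{-m}$, for $n$ of either sign. Only $n\leq\tau_1+1$ contributes, so these pieces sum to $O(\tau e^{-\tau})$. This proves Eq.~(\ref{claim}).

The second integral in Eq.~(\ref{claim}) is the limit of its versions with a smooth cutoff at large $s$. The power counting below Eq.~(\ref{cU}) holds uniformly in such a cutoff, and $|W(\ell)|(1+\ell)^{-2}$ is integrable. By dominated convergence, this limit gives the integrals over $\ell$ in Eqs.~(\ref{lateS}) and (\ref{lateEM}).

\end{document}
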